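\documentclass[12pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\CExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\FM}{FM}
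\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}

\title[Kernels that do not descend]{Fourier--Mukai kernels that do not descend\\ to the fiber product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lieblich and Olsson asked when the kernel of a derived equivalence over a base is pushed forward from the fiber product. They proved descent for flat families, and over a dense open subset of the canonical model or the Albanese variety. We show that these restrictions cannot be removed. For a smooth minimal variety of general type which has dimension at most three, or whose canonical model has hypersurface singularities, we prove that the kernels of all autoequivalences descend if and only if the canonical bundle is ample. For surfaces with a nodal canonical model we determine exactly which kernels descend. In particular, the kernel of the spherical twist along a $(-2)$-curve descends, while that of its square does not.
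\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $X$ and $Y$ be smooth complex projective varieties. Every equivalence $\Phi \colon D^b(X) \to D^b(Y)$ is an integral functor $\Phi_{\cP}$ for a unique kernel $\cP \in D^b(X \times Y)$ \cite{Orl}. It identifies the canonical rings of $X$ and $Y$. If the canonical bundles are semiample, then $X$ and $Y$ map to a common canonical model $Z$, and $\cP$ is set-theoretically supported on $X \times_Z Y$ \cite{Tod}. It is natural to ask for more, namely that $\cP$ lie in the essential image of
\begin{equation}\label{eq:descent}
D^b(X \times_Z Y) \to D^b(X \times Y).
\end{equation}
In that case $\Phi$ is a relative integral functor in the sense of \cite{Kuz, HLS}. Many basic equivalences are of this kind, even when $X \to Z$ is not flat. For instance, the kernel of a threefold flop is the structure sheaf of a fiber product \cite{Bri2, Che}.

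The problem of deciding when a kernel lies in the image of \eqref{eq:descent} arose in the work of Toda \cite{Tod}, and was posed for a general base $Z$ by Lieblich and Olsson \cite[Section 1]{LO}. They obtained the following answers.
\begin{enumerate}
\item The kernel descends if $X$ or $Y$ is flat over $Z$ and $\cP$ satisfies a necessary linearity condition, recalled in Section \ref{subsection:sharpness} \cite[Theorem 1.1]{LO}.
\item If $Z$ is the canonical model, then the kernel descends over a dense open subset of $Z$ \cite[Theorem 1.3]{LO}.
\item The same holds for the Albanese variety, provided that $\Phi$ preserves $\Pic^0$ \cite[Theorem 1.6]{LO}.
\end{enumerate}
Without flatness, functors that are linear over $Z$ in the $\infty$-categorical sense have kernels on the \emph{derived} fiber product \cite{BFN}. These results leave open whether the kernel of an equivalence always lives on the ordinary one. The question is most pressing for varieties of general type, since there the canonical morphism is an isomorphism over a dense open subset.

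\subsection{Relative autoequivalences}
We answer this question in the negative, already for autoequivalences. Call an autoequivalence of $D^b(X)$ \emph{relative over $Z$} if its kernel descends to the ordinary fiber product, possibly twisted by an automorphism of $Z$ (Definition \ref{def:relative}). Our main result shows that the failure is systematic.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $X$ be a smooth projective variety with $\omega_X$ nef and big, and let $Z$ be its canonical model. Assume that $\dim X \leq 3$, or that $Z$ has only hypersurface singularities. Then every autoequivalence of $D^b(X)$ is relative over $Z$ if and only if $\omega_X$ is ample.
\end{theorem}

The ``if'' part follows from the theorem of Bondal and Orlov \cite{BO}. For the converse we give two obstructions to descent.
\begin{enumerate}
\item[(A)] A local function $\xi$ on $Z$ defines a flat family over $\bA^1$. A relative autoequivalence $\Phi$ therefore restricts to an autoequivalence $H$ of the singular fiber $\{\xi = 0\}$. We show that at suitable points the total Betti number of $\Phi(\cO_x)$ must equal the stable Betti number of $H(\cO_x)$, which is an invariant of the singularity category of the fiber (Proposition \ref{prop:obstruction}). For suitable compositions of spherical twists and line bundles, the two numbers grow at different rates (Theorem \ref{thm:divisor}).
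\item[(B)] Suppose that $\Phi$ is relative, fixes $\cO_X$, and shifts to the left all objects with zero direct image on $Z$. Then the structure sheaf of $X \times_Z X$ splits off from its kernel. For hypersurface singularities, a construction of Donovan \cite{Don} supplies infinitely many autoequivalences with the last two properties, and at most one of them can be relative (Theorem \ref{thm:hypersurface}).
\end{enumerate}
Reid's description of canonical threefold points \cite{Rei} shows that (A) applies to every threefold singularity that is not covered by (B).

\subsection{Applications}
When the canonical model is a nodal surface, obstruction (A) is the only one, and the problem of Lieblich and Olsson has the following complete answer.

\begin{theorem}[Theorem \ref{thm:nodal}]
Let $X$ be a minimal surface of general type whose $(-2)$-curves $C_1, \dots, C_r$ are pairwise disjoint. An autoequivalence of $D^b(X)$ is relative over the canonical model if and only if it is of the form
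\[
\Big(\prod_{i \in I} T_{\cO_{C_i}(a_i)}\Big) \circ \Psi,
\]
where $I \subset \{1, \dots, r\}$, $a_i \in \bZ$, and $\Psi$ is standard.
\end{theorem}

In particular, relative autoequivalences are not closed under composition. One example of this kind shows that all three results above are sharp.

\begin{theorem}[Corollaries \ref{cor:sharp} and \ref{cor:products}]
The flatness assumption cannot be removed from \cite[Theorem 1.1]{LO}, and the open subsets in \cite[Theorems 1.3 and 1.6]{LO} cannot be replaced by the whole base. For the canonical model, there are counterexamples of dimension $n$ and Kodaira dimension $\kappa$ whenever $2 \leq \kappa \leq n$.
\end{theorem}

Our results concern individual equivalences. We do not decide whether two Fourier--Mukai partners always admit \emph{some} relative equivalence, and we do not claim Theorem \ref{thm:intro-main} for arbitrary singularities in dimension four or more.

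\subsection{Organization of the paper}
Section \ref{section:preliminaries} collects facts on relative kernels and Betti numbers. Obstructions (A) and (B) are established in Sections \ref{section:fiber} and \ref{section:hypersurface}, respectively. Section \ref{section:applications} derives the three theorems above.

\subsection{Notations and conventions}
\begin{enumerate}
\item We work over $\bC$. Varieties are irreducible, points are closed unless they are called generic, and $\cO_x$ is the skyscraper sheaf at $x$. Fiber products are always ordinary fiber products of schemes.
\item $D_{qc}$ is the derived category of complexes with quasi-coherent cohomology. We write $D^b$ and $D^-$ for the bounded and bounded above complexes with coherent cohomology, $\cH^i$ for cohomology sheaves, and $D^{\leq j}$ for the complexes with $\cH^i = 0$ for $i > j$.
\item The functors $f_*$, $f^*$, $\otimes$, $\CHom$, $\Gamma$, and restriction to subschemes are derived.
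\item The projections from a product are $p_1$ and $p_2$, and $\Phi_{\cP}(\cG) = p_{2*}(p_1^*\cG \otimes \cP)$. An autoequivalence is \emph{standard} if it is composed of shifts, automorphisms, and tensor products with line bundles.
\item $T_{\cE}$ is the twist along a spherical object $\cE$ \cite{ST}. Thus there are exact triangles
\begin{equation}\label{eq:twist}
\Ext^*(\cE, \cG) \otimes \cE \to \cG \to T_{\cE}(\cG), \qquad T_{\cE}^{-1}(\cG) \to \cG \to \Ext^*(\cG, \cE)^\vee \otimes \cE.
\end{equation}
\end{enumerate}

\section{Preliminaries}\label{section:preliminaries}
\subsection{Relative kernels}
Let $f \colon X \to Z$ be a morphism of projective varieties with $X$ smooth. For $\tau \in \Aut Z$, let $W_\tau \subset X \times X$ be the fiber product of $\tau \circ f$ and $f$. Put $W = W_{\id}$, with inclusion $\iota \colon W \hookrightarrow X \times X$.

\begin{definition}\label{def:relative}
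An autoequivalence $\Phi_{\cP}$ of $D^b(X)$ is \emph{relative (over $Z$)} if, for some $\tau \in \Aut Z$, the kernel $\cP$ is isomorphic to the push-forward of an object of $D^b(W_\tau)$.
\end{definition}

If a relative autoequivalence fixes $\cO_x$ for general $x$, then $\tau \circ f = f$, so its kernel is pushed forward from $W$. For an open subset $U \subset Z$ we write $X_U = f^{-1}(U)$. For kernels that are set-theoretically supported on $W$, restriction to $X_U \times X_U$ commutes with convolution.

\begin{lemma}\label{lem:inverse}
If the kernel of an autoequivalence is pushed forward from $W_\tau$, then the kernel of its inverse is pushed forward from $W_{\tau^{-1}}$.
\end{lemma}
\begin{proof}
Up to a shift and a line bundle, the kernel of the inverse is the transpose of $\cP^\vee$. By Grothendieck duality, the dual of a push-forward from a closed subscheme is again a push-forward from it.
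\end{proof}

\begin{lemma}\label{lem:end}
Let $Y$ be a smooth quasi-projective variety, and let $\cP \in D^b(Y \times Y)$ have proper support over both factors. If $\Phi_{\cP}$ is an autoequivalence of $D^b(Y)$, then $p_{1*}\CHom(\cP, \cP)$ has no cohomology in negative degrees, and its $\cH^0$ is $\cO_Y$. In particular, $\cP$ is indecomposable.
\end{lemma}
\begin{proof}
This complex is perfect, and its fiber at $x$ is $\Ext^*(\Phi_{\cP}(\cO_x), \Phi_{\cP}(\cO_x)) \cong \Ext^*(\cO_x, \cO_x)$. Hence all fibers of the cone of the unit $\cO_Y \to p_{1*}\CHom(\cP, \cP)$ are concentrated in positive degrees, and so is the cone itself.
\end{proof}

By a \emph{crepant contraction} we mean a birational morphism $f \colon X \to Z$ from a smooth projective variety of dimension $n \geq 2$ to a normal Gorenstein projective variety, such that $\omega_X \cong f^*\omega_Z$. Then $f_*\cO_X \cong \cO_Z$, and $f$ is an isomorphism over the smooth locus of $Z$. If $\omega_X$ is nef and big, the morphism to the canonical model is a crepant contraction by the base point free theorem \cite[Theorem 3.3]{KM}. In that case every automorphism of $X$ descends to $Z$. Standard autoequivalences are then relative, and composing with them preserves the property of being relative.

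\subsection{Restriction to a fiber}
Let $Y$ be a smooth quasi-projective variety and $\xi \colon Y \to \bA^1$ a non-constant function. It is flat, and we let $i \colon Y_0 \hookrightarrow Y$ be the fiber over $0$. Let $\FM_{\bA^1}(Y)$ be the group of isomorphism classes of objects of $D_{qc}(Y \times_{\bA^1} Y)$ which are invertible under convolution. We use the following facts in the form given by Arai. The first two go back to \cite{Che, Kuz, HLS}, and the third extends a result of Huybrechts and Thomas \cite{HT}.

\begin{proposition}[{\cite[Section 3.1 and Proposition 4.2]{Ara}}]\label{prop:restriction}
\leavevmode
\begin{enumerate}
\item Push-forward from $Y \times_{\bA^1} Y$ to $Y \times Y$ commutes with convolution, and is injective on $\FM_{\bA^1}(Y)$.
\item Restriction of kernels to $Y_0 \times Y_0$ defines a homomorphism $\cR \mapsto H_{\cR}$ from $\FM_{\bA^1}(Y)$ to $\Auteq D_{qc}(Y_0)$. The functor $H_{\cR}$ preserves $D^b(Y_0)$ and satisfies $i_* \circ H_{\cR} \cong \Phi_{\cR} \circ i_*$.
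\item If $\cE \in D^b(Y_0)$ and $i_*\cE$ is spherical, then the kernel of $T_{i_*\cE}$ is the push-forward of an element of $\FM_{\bA^1}(Y)$.
\end{enumerate}
\end{proposition}

The functor $H_{\cR}$ also preserves $\Perf(Y_0)$, which is the subcategory of compact objects.

\begin{lemma}\label{lem:flat-base}
Let $f \colon X \to Z$ be a crepant contraction and $\Phi$ an autoequivalence with kernel $\iota_*\cQ$. Let $\xi$ be a non-constant function on an open subset $U \subset Z$. Then the push-forward $\cR$ of $\cQ|_{X_U \times_U X_U}$ to $X_U \times_{\bA^1} X_U$ belongs to $\FM_{\bA^1}(X_U)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:inverse}, the same construction applied to $\Phi^{-1}$ gives an object $\cR'$. Both convolutions of $\cR$ and $\cR'$ push forward to $\cO_\Delta$ on $X_U \times X_U$. Since this is a sheaf and the push-forward is along a closed immersion, both convolutions are isomorphic to $\cO_\Delta$.
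\end{proof}

\subsection{Betti numbers}
Keep the notation $i \colon Y_0 \hookrightarrow Y$, and let $y \in Y_0$. For $\cG \in D^b(Y)$ and $\cG_0 \in D^b(Y_0)$, define the \emph{total} and the \emph{stable Betti number} by
\begin{align*}
\beta_y(\cG) &= \sum_j \dim \Tor_j^{\cO_{Y,y}}(\cG_y, \bC),\\
b_y(\cG_0) &= \limsup_{j \to \infty} \Big(\dim \Tor_j^{\cO_{Y_0,y}}(\cG_{0,y}, \bC) + \dim \Tor_{j+1}^{\cO_{Y_0,y}}(\cG_{0,y}, \bC)\Big).
\end{align*}
The second number is finite, because minimal resolutions over a hypersurface are eventually periodic \cite{Eis}. Both numbers are invariant under shifts and subadditive on exact triangles, and $b_y$ vanishes on perfect complexes. The next lemma is a version for complexes of a classical computation of Shamash \cite{Sha}.

\begin{lemma}\label{lem:tate}
Suppose that $\xi = ta$ in $A = \cO_{Y,y}$, where $t$ and $a$ both vanish at $y$. If the stalk $\cG_{0,y}$ is quasi-isomorphic over $A/(\xi)$ to a complex of $A/(t)$-modules, then $b_y(\cG_0) = \beta_y(i_*\cG_0)$.
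\end{lemma}
\begin{proof}
Let $u_1, \dots, u_n$ be regular parameters of $A$, and write $a = \sum a_l u_l$. By \cite[Theorem 4]{Tat}, a free resolution of $\bC$ over $B = A/(\xi)$ is obtained from the Koszul complex, with generators $e_l$ and $de_l = u_l$, by adjoining a divided power variable $v$ of homological degree two with $dv = \sum t a_l e_l$. Modulo $t$ we have $dv = 0$. Hence every complex $M$ of $A/(t)$-modules satisfies
\[
M \otimes_B \bC \cong \bigoplus_{j \geq 0} (M \otimes_A \bC)[2j],
\]
and the claim follows.
\end{proof}

\section{An obstruction on a singular fiber}\label{section:fiber}
Throughout this section, $f \colon X \to Z$ is a crepant contraction and $z \in Z$ is a point with ideal sheaf $\fm$. Write
\begin{equation}\label{eq:F}
\fm \cdot \cO_X = \cO_X(-F) \cdot \cJ,
\end{equation}
where $F$ is an effective divisor and the ideal $\cJ$ vanishes only in codimension at least two. We assume $F \neq 0$, and let $F^\circ$ be the set of points of $F$ at which $\cJ$ is the unit ideal.

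Choose an affine neighborhood $U$ of $z$ and generators $r_1, \dots, r_e$ of $\fm$ on $U$ which form a basis of $\fm/\fm^2$. If $t$ is a local equation of $F$, the functions $r_l/t$ have no common zero on $F^\circ$. They define a map
\[
\varphi = (r_1/t : \dots : r_e/t) \colon F^\circ \to \bP^{e-1}.
\]

\subsection{Comparison of Betti numbers}
\begin{lemma}\label{lem:W}
If $x, y \in F^\circ$ and $\varphi(x) \neq \varphi(y)$, then $W$ coincides with $F \times F$, as a scheme, in a neighborhood of $(x, y)$.
\end{lemma}
\begin{proof}
Write $r_l = t a_l$ near $x$ and $r_l = t' a'_l$ near $y$. The ideal of the diagonal of $Z \times Z$ at $(z,z)$ is generated by the elements $r_l \otimes 1 - 1 \otimes r_l$. So the ideal of $W$ at $(x,y)$ is generated by the elements $t a_l - t' a'_l$. By assumption, the matrix with rows $(a_l)$ and $(a'_l)$ has an invertible $2 \times 2$ minor. Hence this ideal is $(t, t')$.
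\end{proof}

Let $\xi$ be a non-zero linear combination of the $r_l$, and let $X_0 \subset X_U$ be its zero scheme. Then $X_0 = F + D$ for an effective divisor $D$. A point $x \in F^\circ$ lies on $D$ if and only if $\varphi(x)$ lies on the hyperplane defined by $\xi$.

\begin{proposition}\label{prop:obstruction}
Assume that $D$ and $F$ have no common component. Let $\Phi$ be an autoequivalence with kernel $\iota_*\cQ$, let $\cR$ be as in Lemma \ref{lem:flat-base}, and put $H = H_{\cR}$. Then for all $x, y \in F^\circ \cap D$ with $\varphi(x) \neq \varphi(y)$ we have
\[
\beta_y(\Phi(\cO_x)) = b_y(H(\cO_x)).
\]
\end{proposition}
\begin{proof}
Choose an irreducible curve in $D$ which passes through $x$ and is not contained in $F$. Let $j \colon S \to X_0$ be its normalization, and let $s \in S$ be a point over $x$. The natural morphism
\[
\rho \colon S \times X_0 \to X_U \times_{\bA^1} X_U
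\]
is the base change of $S \to X_U$ along the first projection, which is flat. Since $\cO_x = j_*\cO_s$, base change and the projection formula give
\begin{equation}\label{eq:HOx}
H(\cO_x) \cong p_{2*}(p_1^*\cO_s \otimes \rho^*\cR).
\end{equation}

By Lemma \ref{lem:W}, the object $\cR$ is a push-forward from $F \times F$ near $(x,y)$. The subscheme $F \times F$ is Tor-independent of $\rho$. Indeed, a local equation of $F$ is a non-zero-divisor on $S$, so that
\[
\rho^*\cO_{F \times F} \cong \cO_S \otimes_{\cO_X} \cO_{F \times F} \cong \cO_{j^{-1}(F) \times F}.
\]
It follows that $\rho^*\cR$, and hence $p_1^*\cO_s \otimes \rho^*\cR$, is a push-forward from $S \times F$ near $(s,y)$. The latter complex is supported on $\{s\} \times X_0$, so the stalk of \eqref{eq:HOx} at $y$ is its stalk at $(s,y)$. Thus $H(\cO_x)_y$ is quasi-isomorphic over $\cO_{X_0,y}$ to a complex of $\cO_{F,y}$-modules.

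Since $y$ lies on both $F$ and $D$, Lemma \ref{lem:tate} gives $b_y(H(\cO_x)) = \beta_y(i_*H(\cO_x))$. We conclude by Proposition \ref{prop:restriction}(2).
\end{proof}

\subsection{Divisors contracted to a point}
\begin{lemma}\label{lem:growth}
Let $H = H_{\cR}$ for some $\cR \in \FM_{\bA^1}(X_U)$, let $y \in X_0$, and let $\cL$ be a very ample line bundle on $X$. Suppose that $\cG \in D^b(X_0)$ is perfect outside a closed subset $\Sigma$ of dimension at most $d$, where $d \geq 0$. Then $b_y(H(\cG \otimes \cL^k)) = O(k^d)$ as $k \to \infty$.
\end{lemma}
\begin{proof}
Let $\cG'$ be the cone of the map $\cG \to \cG \otimes \cL$ given by a general section of $\cL$. Then
\[
b_y(H(\cG \otimes \cL^{k+1})) \leq b_y(H(\cG \otimes \cL^k)) + b_y(H(\cG' \otimes \cL^k)).
\]
The object $\cG'$ is perfect outside a general hyperplane section of $\Sigma$. If $d = 0$, then $\cG'$ is perfect and the last term vanishes. If $d > 0$, the last term is $O(k^{d-1})$ by induction.
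\end{proof}

\begin{theorem}\label{thm:divisor}
Assume that a general hyperplane in $\bP^{e-1}$ meets $\varphi(F^\circ)$ in at least two points. Let $\cE \in D^b(X)$ be a spherical object supported on $f^{-1}(z)$, which is isomorphic to $\cO_F$ at the generic points of $F$. For a very ample line bundle $\cL$, put
\[
\Phi_k = T_{\cE} \circ (- \otimes \cL^k) \circ T_{\cE}.
\]
If $T_{\cE}$ is relative over $Z$, or if $\cE = \cO_F$, then $\Phi_k$ is not relative over $Z$ for any sufficiently large $k$. In all cases, $D^b(X)$ has an autoequivalence that is not relative.
\end{theorem}
\begin{proof}
Take $\xi$ general. Then $D$ and $F$ have no common component, and there are points $x, y \in F^\circ \cap D$ with $\varphi(x) \neq \varphi(y)$. Note that $T_{\cE}$ and $\Phi_k$ fix the skyscraper sheaf of a general point.

Under either assumption, the kernel of $T_{\cE}$ over $U$ comes from an element of $\FM_{\bA^1}(X_U)$, by Lemma \ref{lem:flat-base} or by Proposition \ref{prop:restriction}(3). Let $H$ be its restriction to $X_0$, and put $\cG = H(\cO_x)$. Suppose that $\Phi_k$ is relative. By Proposition \ref{prop:restriction}(1) and (2), the restriction of $\Phi_k$ to $X_0$ is $H \circ (- \otimes \cL^k) \circ H$. Proposition \ref{prop:obstruction} then gives
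\begin{equation}\label{eq:equality}
\beta_y(\Phi_k(\cO_x)) = b_y(H(\cG \otimes \cL^k)).
\end{equation}

We first bound the right-hand side. The object $i_*\cG \cong T_{\cE}(\cO_x)$ is supported on $f^{-1}(z)$. At a generic point $\eta$ of $F$ we have $\cO_{X_0,\eta} = \cO_{F,\eta}$, and by \eqref{eq:twist} the cohomology sheaves of $\cG$ are free over this ring. Hence $\cG$ is perfect outside a closed subset of dimension at most $n-2$. By Lemma \ref{lem:growth}, the right-hand side of \eqref{eq:equality} is $O(k^{n-2})$.

For the left-hand side, \eqref{eq:twist} yields exact triangles
\begin{gather*}
\Ext^*(\cE, \cO_x) \otimes T_{\cE}(\cE \otimes \cL^k) \to T_{\cE}(\cO_x) \to \Phi_k(\cO_x),\\
\Ext^*(\cE, \cE \otimes \cL^k) \otimes \cE \to \cE \otimes \cL^k \to T_{\cE}(\cE \otimes \cL^k).
\end{gather*}
Both $x$ and $y$ lie in the support of $\cE$, so $\Ext^*(\cE, \cO_x) \neq 0$ and $\beta_y(\cE) \geq 1$. Subadditivity gives
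\[
\beta_y(\Phi_k(\cO_x)) \geq \big(\dim \Ext^*(\cE, \cE \otimes \cL^k) - 1\big)\, \beta_y(\cE) - \beta_y(T_{\cE}(\cO_x)).
\]
For large $k$, Serre vanishing shows that
\[
\dim \Ext^*(\cE, \cE \otimes \cL^k) = \sum_q h^0\big(\CExt^q(\cE,\cE) \otimes \cL^k\big).
\]
The support of $\CExt^0(\cE,\cE)$ contains $F$, so this is at least $ck^{n-1}$ for some $c > 0$. Thus \eqref{eq:equality} fails for all large $k$.
\end{proof}

\begin{example}
Suppose that $z$ is a quotient singularity of type $\frac{1}{n}(1, \dots, 1)$ and that $f$ is its blow-up near $z$. Then $F \cong \bP^{n-1}$, the sheaf $\cO_F$ is spherical, and $\varphi$ is the $n$-th Veronese embedding. So Theorem \ref{thm:divisor} applies for every $n \geq 2$.
\end{example}

\section{Hypersurface singularities}\label{section:hypersurface}
In this section, $f \colon X \to Z$ is a crepant contraction such that $Z$ has only hypersurface singularities. That is, its embedding dimension is at most $n+1$ at every point.

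\subsection{The hypersurface twist}
If $Z$ is a hypersurface in a smooth variety, the autoequivalence below is the twist constructed by Donovan \cite{Don}, up to a shift and a line bundle. Our $Z$ is a hypersurface only locally, so we have to glue. We include a proof of the local statement, using the spanning class argument for spherical functors \cite{Add}.

\begin{proposition}\label{prop:theta}
There is an autoequivalence $\Theta$ of $D^b(X)$, whose kernel is set-theoretically supported on $W$, with the following properties.
\begin{enumerate}
\item $\Theta(\cO_X) \cong \cO_X$, and $\Theta(\cO_x) \cong \cO_x$ for general $x$.
\item $Z$ is covered by open subsets $U$ such that the induced autoequivalence of $D^-(X_U)$ sends every $\cG$ with $f_*\cG = 0$ to $\cG[-2]$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: local kernels.}
A \emph{chart} is an affine open subset $U \subset Z$ with $\omega_U$ trivial, embedded as the zero scheme of a function in a smooth affine variety $V$ of dimension $n+1$. The charts cover $Z$. Given a chart, let $g \colon X_U \to V$ be the induced morphism and put $\cK_V = (g \times g)^*\cO_{\Delta_V}$. This is a perfect complex in $D^{\leq 0}$, with $\cH^0(\cK_V) = \cO_W$ over $U$, and it is a kernel for $g^*g_*$. Using the map $\cK_V \to \cO_W \to \cO_\Delta$, define
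\[
\cP_V = \Cone(\cK_V \to \cO_\Delta)[-2], \qquad \Theta_V = \Phi_{\cP_V}.
\]
The natural transformation $\id \to \Theta_V[2]$ is an isomorphism on every $\cG$ with $f_*\cG = 0$. Moreover, $g^*g_*\cO_{X_U} \cong g^*\cO_U \cong \cO_{X_U} \oplus \cO_{X_U}[1]$. The map from this object to $\cO_{X_U}$ has the section $1$ in its image, so it is an isomorphism on $\cH^0$. Hence $\Theta_V(\cO_{X_U}) \cong \cO_{X_U}$. Over the smooth locus of $U$, the complex $\cK_V$ has cohomology $\cO_\Delta$ in degrees $0$ and $-1$ only, so $\cP_V \cong \cO_\Delta$ there.

\emph{Step 2: $\Theta_V$ is an autoequivalence of $D^b(X_U)$.}
The support of $\cP_V$ is proper over both factors and $\omega_{X_U}$ is trivial. So $\Theta_V$ has left and right adjoints, and they are isomorphic. For $\cG \in D^b(X_U)$, duality gives $\Ext^*(\cG, \cO_{X_U}) \cong \Ext^*(f_*\cG, \cO_U)$. Hence each of the conditions $\Ext^*(\cG, \cO_{X_U}) = 0$ and $\Ext^*(\cO_{X_U}, \cG) = 0$ is equivalent to $f_*\cG = 0$, and
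\[
\Omega = \{\cO_{X_U}\} \cup \{\cG \in D^b(X_U) \mid f_*\cG = 0\}
\]
is a spanning class.

The functor $\Theta_V$ is bijective on all $\Ext$ groups between members of $\Omega$. For two objects of the second kind this follows from the natural transformation in Step 1. For one object of each kind, all the groups vanish. On $\Ext^*(\cO_{X_U}, \cO_{X_U}) = \cO(U)$ the induced map is the identity, as one sees over the smooth locus. Therefore $\Theta_V$ is fully faithful by \cite[Theorem 2.3]{Bri1}. Since its adjoints agree and $D^b(X_U)$ is indecomposable, it is an equivalence by \cite[Theorem 3.3]{Bri1}.

\emph{Step 3: independence of the chart.}
Let $V$ and $V'$ be two charts around $z \in Z$. We claim that $\cP_V \cong \cP_{V'}$ over a neighborhood of $z$. This is clear if $z$ is a smooth point. Otherwise $T_zZ$ has dimension $n+1$. A neighborhood $U$ of $z$, embedded diagonally, then lies in a smooth locally closed subvariety $V'' \subset V \times V'$ with tangent space $T_zZ$ at $z$. After shrinking, $V''$ is \'etale over $V$ and $V'$. The diagonal of $V''$ is open and closed in $V'' \times_V V''$, and its complement there does not meet $U \times U$. Hence $\cK_V \cong \cK_{V''} \cong \cK_{V'}$ over $U$, compatibly with the maps to $\cO_\Delta$.

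\emph{Step 4: gluing.}
For an open subset $U \subset Z$, consider pairs $(\cP, \sigma)$, where $\cP \in D^b(X_U \times X_U)$ is supported on $W$ and is locally over $U$ of the form $\cP_V$, and $\sigma \colon \cO_{X_U} \to p_{2*}\cP$ is an isomorphism. Let $(\cP, \sigma)$ and $(\cP', \sigma')$ be two such pairs. By Step 3 and Lemma \ref{lem:end}, the complex $f_*p_{1*}\CHom(\cP, \cP')$ has no cohomology in negative degrees. So morphisms $\cP \to \cP'$ form a sheaf on $U$, which is locally isomorphic to $\cO_U$. By Step 2, a local function on $U$ acts on $p_{2*}\cP$ by multiplication. Hence there is a unique isomorphism $\cP \to \cP'$ carrying $\sigma$ to $\sigma'$ locally, and therefore globally.

Two complexes on two open subsets can be glued along an isomorphism on the intersection \cite[Tag 08DG]{Sta}. We regard $\cP$ as a complex on $X_U \times X$ and apply this inductively to a finite cover by charts. The isomorphisms $\sigma$ glue as well, since they are maps of sheaves. We obtain a pair $(\cP, \sigma)$ over $Z$, and we put $\Theta = \Phi_{\cP}$.

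The object $\Theta(\cO_x)$ is supported on the fiber through $x$, near which $\omega_X$ is trivial. Together with Step 2, this gives $\Ext^*(\Theta(\cO_x), \Theta(\cO_y)) \cong \Ext^*(\cO_x, \cO_y)$ and $\Theta(\cO_x) \otimes \omega_X \cong \Theta(\cO_x)$ for all $x$ and $y$. So $\Theta$ is an equivalence by \cite[Theorem 1.1]{Bri1}. Properties (1) and (2) follow from the construction.
\end{proof}

\subsection{Splitting of the kernel}
We now compare a relative kernel with the kernel of $f^*f_*$. The relation between such functors, ordinary fiber products, and objects with zero direct image was studied for flops by Bodzenta and Bondal \cite{BB}.

\begin{theorem}\label{thm:hypersurface}
Assume that $f$ is not an isomorphism. If $m \geq 1$ and $\Theta^{-m}$ is relative over $Z$, then its kernel is $\cO_W$. This happens for at most one value of $m$, and for none if $n = 2$.
\end{theorem}
\begin{proof}
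Put $\Phi = \Theta^{-m}$. By Proposition \ref{prop:theta}(1), its kernel is of the form $\cP = \iota_*\cQ$, and $p_{2*}\cQ \cong \Phi(\cO_X) \cong \cO_X$. The section $1$ gives a non-zero element of $H^0(W, \cQ) = \Hom_W(\cO_W, \cQ)$. Pushing it forward, we obtain a morphism
\[
s \colon \cO_W \to \cP
\]
on $X \times X$. We will show that $s$ is a split injection.

Let $\pi = f \times \id \colon X \times X \to Z \times X$ and $\gamma = (f, \id) \colon X \to Z \times X$, and put $\cD = \pi^*\gamma_*\cO_X$. Then $\cD \in D^{\leq 0}$ and $\cH^0(\cD) = \cO_W$. Consider
\[
u \colon \cD \to \cO_W \xrightarrow{s} \cP, \qquad \cN = \Cone(u) \in D^-(X \times X).
\]
We have $\pi_*\cD \cong \gamma_*\cO_X$ by the projection formula. We also have $\pi_*\cP \cong \gamma_*\cO_X$, because $\pi \circ \iota = \gamma \circ p_2$ on $W$. The map $u$ sends the section $1$ of $\cD$ to the non-zero section of $\cP$ chosen above. So $\pi_*u$ is a non-zero endomorphism of $\gamma_*\cO_X$, hence an isomorphism. Thus $\pi_*\cN = 0$.

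Fix $y \in X$, and denote restriction to $X \times \{y\}$ by a superscript $y$. Then $f_*\cN^y = 0$ and $\cD^y \cong f^*\cO_{f(y)}$. For a sufficiently ample line bundle $\cL$, the object
\[
\cG = \Cone(f^*f_*\cL \to \cL)
\]
lies in $D^{\leq -1}$ and satisfies $f_*\cG = 0$. The projection formula gives $\Gamma(\cN^y \otimes f^*f_*\cL) = 0$ and $\Gamma(\cD^y \otimes \cG) = 0$. Therefore
\[
\Gamma(\cN^y \otimes \cL) \cong \Gamma(\cN^y \otimes \cG) \cong \Gamma(\cP^y \otimes \cG) \cong \Phi(\cG)|_{\{y\}}.
\]
By Proposition \ref{prop:theta}(2), the object $\Phi(\cG)$ is locally isomorphic to $\cG[2m]$, so these complexes lie in $D^{\leq -3}$. On the other hand, let $\cH^j(\cN^y)$ be the top non-zero cohomology sheaf of $\cN^y$. By Serre vanishing for the sheaves $\cH^{j-n}(\cN^y), \dots, \cH^j(\cN^y)$, we have $H^j(X, \cN^y \otimes \cL) \neq 0$ for sufficiently ample $\cL$. Hence $\cN^y \in D^{\leq -3}$ for all $y$, and $\cN \in D^{\leq -3}$ by Nakayama's lemma.

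It follows that $\cP \in D^{\leq 0}$ and that $\cH^0(u)$ is an isomorphism. So the composition
\[
\cO_W \xrightarrow{s} \cP \to \cH^0(\cP)
\]
is an isomorphism. As $\cP$ is indecomposable by Lemma \ref{lem:end}, we conclude that $\cP \cong \cO_W$.

Since $f$ contracts a curve, the ample line bundle $\cL$ is not a pull-back from $Z$, so $\cG \neq 0$. The top degree of $\Theta^{-m}(\cG)$ then determines $m$. Hence at most one of the functors $\Theta^{-m}$ has kernel $\cO_W$.

Finally, let $n = 2$ and let $C$ be a contracted $(-2)$-curve. The sheaf $\cO_C(-1)$ has a locally free resolution of length one, so $\Phi_{\cO_W}(\cO_C(-1))$ has no cohomology in degrees below $-1$. It cannot be isomorphic to $\Theta^{-m}(\cO_C(-1)) \cong \cO_C(-1)[2m]$.
\end{proof}

\section{Applications to canonical models}\label{section:applications}
\subsection{Minimal varieties of general type}
\begin{theorem}\label{thm:main}
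Let $X$ be a smooth projective variety with $\omega_X$ nef and big, and let $f \colon X \to Z$ be the morphism to its canonical model. Assume that $\dim X \leq 3$, or that $Z$ has only hypersurface singularities. Then the following are equivalent.
\begin{enumerate}
\item $\omega_X$ is ample.
\item Every autoequivalence of $D^b(X)$ is relative over $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\omega_X$ is ample, then every autoequivalence is standard \cite{BO}, hence relative. Assume that $\omega_X$ is not ample, so that $f$ is a crepant contraction which is not an isomorphism. If $Z$ has only hypersurface singularities, then (2) fails by Theorem \ref{thm:hypersurface}. This includes all surfaces. It remains to treat a threefold $Z$ with a point $z$ of embedding dimension at least five. We verify the hypotheses of Theorem \ref{thm:divisor} at $z$.

By \cite[Corollary 2.10 and Theorem 2.11]{Rei}, the blow-up $Z' \to Z$ of the maximal ideal $\fm$ of such a rational Gorenstein point is normal and crepant. Let $X' \to Z'$ be a projective crepant morphism with $X'$ terminal and $\mathbb{Q}$-factorial. The minimal models $X'$ and $X$ are connected by a sequence of flops over $Z$, and threefold flops preserve smoothness; see \cite[Chapter 6]{KM} for these facts. In particular, $f' \colon X' \to Z$ is a crepant contraction.

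We have $\fm \cdot \cO_{X'} = \cO_{X'}(-F')$ for a divisor $F'$, and $-F'$ is nef over $Z$. The Kawamata--Viehweg vanishing theorem gives $f'_*\cO_{X'}(-F') \cong \fm$, so that $H^*(\cO_{F'}) = \bC$. Since $\omega_{X'}$ is trivial near $F'$, we have $\cO_{F'}(F') \cong \omega_{F'}$ and
\[
\Ext^*(\cO_{F'}, \cO_{F'}) \cong H^*(\cO_{F'}) \oplus H^*(\omega_{F'})[-1] \cong \bC \oplus \bC[-3].
\]
Thus $\cO_{F'}$ is spherical.

By \cite{Bri2}, each flop induces a derived equivalence whose kernel is supported on the fiber product over $Z$. Away from the flopping curves, this kernel is a line bundle on the graph of the birational map. Let $\cE \in D^b(X)$ be the image of $\cO_{F'}$ under these equivalences. The map $X' \dashrightarrow X$ is an isomorphism in codimension one, and it identifies $F'$ with the divisor $F$ of \eqref{eq:F}. Hence $\cE$ is a spherical object supported on $f^{-1}(z)$, and it is isomorphic to $\cO_F$ at the generic points of $F$.

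Finally, the divisor $F'$ maps onto the exceptional divisor of $Z'$, which is the projectivized tangent cone of $Z$ at $z$. This is a surface in $\bP^{e-1}$, so $\varphi(F^\circ)$ is two-dimensional. Theorem \ref{thm:divisor} now shows that (2) fails.
\end{proof}

\subsection{Nodal surfaces}
In the next proof, the analysis of cohomology sheaves follows the method of Ishii and Uehara \cite{IU}.

\begin{theorem}\label{thm:nodal}
Let $X$ be a minimal surface of general type whose $(-2)$-curves $C_1, \dots, C_r$ are pairwise disjoint. An autoequivalence $\Phi$ of $D^b(X)$ is relative over the canonical model $Z$ if and only if
\begin{equation}\label{eq:normal-form}
\Phi \cong \Big(\prod_{i \in I} T_{\cO_{C_i}(a_i)}\Big) \circ \Psi
\end{equation}
for a subset $I \subset \{1, \dots, r\}$, integers $a_i$, and a standard autoequivalence $\Psi$.
\end{theorem}
\begin{proof}
Let $C$ be one of the curves $C_i$. The kernel $\cP$ of $T_{\cO_C(a)}^{-1}$ is a sheaf, which fits into an exact sequence
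\[
0 \to \cO_C(-a-2) \boxtimes \cO_C(a) \to \cP \to \cO_\Delta \to 0.
\]
A local section of the ideal of $W$ annihilates the two outer terms. It therefore acts on $\cP$ through a map from $\cO_\Delta$ to a line bundle on $C \times C$, and every such map is zero. So $\cP$ is an $\cO_W$-module. This property is local over $Z$, so the kernel of $\prod_{i \in I} T_{\cO_{C_i}(a_i)}^{-1}$ is an $\cO_W$-module too. By Lemma \ref{lem:inverse}, the functors \eqref{eq:normal-form} are relative.

Conversely, let $\Phi$ be relative. Automorphisms of $Z$ lift to $X$, so we may assume that the kernel of $\Phi$ is pushed forward from $W$. Fix $C = C_i$ and $x \in C$, and put $\cM = \Phi(\cO_x)$. This object is supported on $C$, with $\End(\cM) = \bC$ and $\Ext^{<0}(\cM, \cM) = 0$. Let $z = f(C)$. Then $\fm \cdot \cO_X = \cO_X(-C)$, and $\varphi$ embeds $F = C$ as a conic. Since $\End(\cM) = \bC$, the ideal $\fm$ acts on $\cM$ by zero, so each $\cH^j(\cM)$ is an $\cO_C$-module.

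\emph{Step 1: we have $\sum_j \rank_C \cH^j(\cM) \leq 2$.}
Let $y \in C$ be a general point, and let $\xi$ define the line through $\varphi(x)$ and $\varphi(y)$. The curve $X_0 = C + D$ has nodes at $x$ and $y$, and is smooth at the other points of $C$. Let $H$ be as in Proposition \ref{prop:obstruction}.

Modulo perfect complexes, every bounded complex of finite modules over $B = \bC[[u,v]]/(uv)$ is a direct sum of copies of $B/(u)$ and $B/(v)$, and the shift exchanges these two modules. For $\cG \in D^b(X_0)$ supported on $C$, let $\ell_x$ and $\ell_y$ be the numbers of such summands at the two nodes. The periodic resolutions of $B/(u)$ and $B/(v)$ give
\[
b_y(\cG) = 2\ell_y, \qquad \dim \Ext^j_{X_0}(\cG, \cG) + \dim \Ext^{j+1}_{X_0}(\cG, \cG) = \ell_x^2 + \ell_y^2 \quad (j \gg 0).
\]
For $\cG = \cO_x$ the last number is $4$. As $H$ is an equivalence, it is also $4$ for $\cG = H(\cO_x)$, whence $b_y(H(\cO_x)) \leq 4$. By Proposition \ref{prop:obstruction},
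\[
2 \sum_j \rank_C \cH^j(\cM) = \beta_y(\cM) \leq 4.
\]

\emph{Step 2: either $\cM$ or some $T_{\cO_C(a)}^{-1}(\cM)$ is a shifted skyscraper sheaf.}
If $\cM$ has finite support, it is a shifted skyscraper sheaf by \cite[Lemma 4.5]{Huy}. Assume otherwise. The class $c_1(\cM)$ is a multiple of $C$ and $c_1(\cM)^2 = -\chi(\cM, \cM) = 0$, so $c_1(\cM) = 0$. By Step 1, exactly two cohomology sheaves of $\cM$ have positive rank, and both have rank one.

Consider the spectral sequence
\[
E_2^{p,q} = \bigoplus_j \Ext^p_X(\cH^j(\cM), \cH^{j+q}(\cM)) \Rightarrow \Ext^{p+q}_X(\cM, \cM).
\]
The column $p = 1$ survives, because $X$ is a surface. Since $\Ext^{\leq 0}(\cM, \cM)$ is spanned by the identity, $E_2^{1,q} = 0$ for $q < 0$. By Serre duality, $\Ext^1_X(\cH^j(\cM), \cH^{j'}(\cM)) = 0$ for all $j \neq j'$. A non-zero torsion sheaf on $C$ has non-zero $\Ext^1$ with every line bundle on $C$, so no $\cH^j(\cM)$ has a torsion summand.

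Thus $\cM$ has just two non-zero cohomology sheaves, and they are line bundles on $C$. As $\cM$ is indecomposable, after a shift it fits into an exact triangle
\[
\cO_C(a')[1] \to \cM \to \cO_C(a) \xrightarrow{\ \epsilon\ } \cO_C(a')[2]
\]
with $\epsilon \neq 0$. Serre duality forces $a' \leq a$, and the vanishing of $\Ext^1$ forces $a' \geq a-1$. We have $a' \neq a$, since the class of $\cM$ is numerically non-zero. So $a' = a-1$.

Put $\cE = \cO_C(a)$. Then $\Ext^*(\cO_C(a-1), \cE) = \bC^2$ is concentrated in degree zero, and composition with $\epsilon$ maps it onto $\Ext^2(\cE, \cE)$ by Serre duality. Hence $\Ext^*(\cM, \cE) \cong \bC \oplus \bC[-1]$. The map $\cM \to \cE \oplus \cE[1]$ in \eqref{eq:twist} is an isomorphism on $\cH^0$, and on $\cH^{-1}$ it is a non-zero map $\cO_C(a-1) \to \cO_C(a)$. Therefore $T_{\cE}^{-1}(\cM)$ is a skyscraper sheaf.

\emph{Step 3: conclusion.}
Apply Step 2 to one point $x_i$ on each curve $C_i$. We obtain a decomposition \eqref{eq:normal-form} in which each $\Psi(\cO_{x_i})$ is a shift of $\cO_{x_i'}$ for some $x_i' \in C_i$. For any other $x \in C_i$, the object $\Psi(\cO_x)$ is supported on $C_i$ and orthogonal to $\cO_{x_i'}$, so its support is finite. The support is also finite if $x$ lies on none of the curves. Thus $\Psi$ sends every skyscraper sheaf to a shifted skyscraper sheaf, and it is standard by \cite[Corollaries 5.23 and 6.14]{Huy}.
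\end{proof}

\begin{corollary}\label{cor:powers}
In the situation of Theorem \ref{thm:nodal}, let $\cE = \cO_{C_i}(a)$. Then $T_{\cE}^m$ is relative over $Z$ if and only if $|m| \leq 1$.
\end{corollary}
\begin{proof}
The cases $|m| \leq 1$ follow from Theorem \ref{thm:nodal} and Lemma \ref{lem:inverse}. Suppose that $T_{\cE}^m$ has the form \eqref{eq:normal-form}. Evaluating at a general point shows that $\Psi$ involves no shift. By \eqref{eq:twist}, the right-hand side of \eqref{eq:normal-form} then sends $\cE$ to a complex in degrees $[-1,1]$. Since $T_{\cE}^m(\cE) \cong \cE[-m]$, we get $|m| \leq 1$.
\end{proof}

\subsection{Sharpness of the theorems of Lieblich and Olsson}\label{subsection:sharpness}
For $f \colon X \to Z$, define $\delta_0, \delta_1 \colon X \times X \to X \times Z \times X$ by $\delta_0(x,y) = (x, f(x), y)$ and $\delta_1(x,y) = (x, f(y), y)$. In this setting, \cite[Theorem 1.1]{LO} says that a perfect complex $\cP$ on $X \times X$ is pushed forward from $W$ under the following three conditions.
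\begin{enumerate}
\item[(a)] $f$ is flat.
\item[(b)] There is an isomorphism $\delta_{0*}\cP \cong \delta_{1*}\cP$ whose push-forward to $X \times X$ is the identity.
\item[(c)] $p_{1*}\CHom(\cP, \cP)$ has no cohomology in negative degrees.
\end{enumerate}

\begin{corollary}\label{cor:sharp}
There are a smooth projective surface $X$ and an autoequivalence $\Phi_{\cP}$ of $D^b(X)$, acting trivially on $\Pic^0 X$, with the following property. For both the canonical morphism and the Albanese morphism of $X$, the kernel $\cP$ satisfies \textup{(b)} and \textup{(c)} but is not pushed forward from the fiber product.
\end{corollary}
\begin{proof}
Let $A$ be an abelian threefold. In a sufficiently ample linear system on $A$, let $Z$ be a general member among those that are singular at a given point. Its only singularity is a node. Let $X \to Z$ be the minimal resolution, with exceptional curve $C$. By adjunction, $Z$ is the canonical model of $X$. The Lefschetz theorem gives $H^1(A, \bZ) \cong H^1(Z, \bZ) \cong H^1(X, \bZ)$, so $X \to A$ is the Albanese morphism. Both morphisms have the same fiber product $W$.

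Let $\cP_1$ be the kernel of $T_{\cO_C}$, and let $\cP$ be the kernel of $T_{\cO_C}^2$. Line bundles in $\Pic^0 X$ are trivial on $C$, so they commute with $T_{\cO_C}$. By Corollary \ref{cor:powers}, $\cP_1$ is pushed forward from $W$ and $\cP$ is not. Condition (c) is Lemma \ref{lem:end}.

It suffices to check (b) over $Z$. For $l = 1, 2, 3$, let $\delta'_l \colon X^3 \to X^3 \times Z$ be the graph of $f$ composed with the $l$-th projection. By the projection formula, the object $\cK = p_{12}^*\cP_1 \otimes p_{23}^*\cP_1$ is a push-forward from $W \times X$, on which $\delta'_1 = \delta'_2$. It is also a push-forward from $X \times W$, on which $\delta'_2 = \delta'_3$. Hence $\delta'_{1*}\cK \cong \delta'_{3*}\cK$. Pushing forward along the middle factor of $X^3$ gives $\delta_{0*}\cP \cong \delta_{1*}\cP$. Since $\End(\cP) = \bC$, we can rescale this isomorphism so that it induces the identity of $\cP$.
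\end{proof}

\begin{corollary}\label{cor:products}
For all integers $2 \leq \kappa \leq n$, there is a smooth projective variety of dimension $n$ and Kodaira dimension $\kappa$, with semiample canonical bundle, which has an autoequivalence that is not relative over its canonical model.
\end{corollary}
\begin{proof}
Let $X$ and $\cP$ be as in Corollary \ref{cor:sharp}, and let $Y$ be a product of $\kappa - 2$ curves of genus two and $n - \kappa$ elliptic curves. The morphism $X \times Y \to Z$ factors through the canonical model of $X \times Y$. The autoequivalence with kernel $\cP \boxtimes \cO_{\Delta_Y}$ fixes the skyscraper sheaf of a general point. If it were relative, its kernel would therefore be a push-forward from $W \times Y \times Y$. Restrict to a point of the first factor $Y$, which is a Tor-independent base change, and push forward along the second. This would exhibit $\cP$ as a push-forward from $W$, a contradiction.
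\end{proof}

\end{document}
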